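# Reinforcement Learning With Function Approximation: Implied Games and the Projected Bellman Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q-learning and SARSA with linear function approximation seek a solution of the projected Bellman equation, that is, a parameter that fits the data generated by its own policy. For continuous exploration rules, solutions have been known to exist since the early 2000s. We ask whether these algorithms converge to a solution, and whether any algorithm can find one efficiently. Both answers are negative, already for state aggregation with two actions. We show that the implied MDP of a single learner can encode an arbitrary two-action game. With $d$ features and mixing time $\tau$, reaching a fixed constant residual then requires $2^{\Omega(\min\{d,\tau\})}$ samples, for every discount factor and every temperature. A win-stay, lose-shift search matches this bound up to a logarithmic factor in the exponent. For explicitly given MDPs the problem is PPAD-complete, even with constant mixing time. Finally, we give a 13-state MDP in which the solution is unique, yet Q-learning and SARSA converge with probability zero.

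**Keywords:** Reinforcement learning, function approximation, projected Bellman equation, subjective equilibrium, sample complexity, PPAD

## 1 Introduction

Value-based reinforcement learning fits a parametric Q-function to observed transitions and uses that function to choose actions. The fit depends on the data, and the data depend on the fit. A resting point of this loop solves the *projected Bellman equation*.

With greedy or $\epsilon$-greedy policies the equation may have no solution, and the iterates may chatter (Gordon, 1996; Bertsekas and Tsitsiklis, 1996). Control with function approximation was accordingly among the open problems of Sutton (1999). De Farias and Van Roy (2000) and Perkins and Pendrith (2002) showed that continuous exploration restores existence. Meyn (2024) proved existence and boundedness of the iterates for linear Q-learning with a tamed softmax rule, and left convergence open. Two questions remain.

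- **(Q1)** When the exploration rule is smooth and a solution exists, do Q-learning and SARSA converge?
- **(Q2)** Can any algorithm reach an approximate solution with polynomially many samples, or in polynomial time?

Our approach comes from the work of Yongacoglu, Arslan, and Yüksel (2024) on mean-field games. They hold all policies fixed and describe what an independent learner sees as an *implied MDP*, built from the stationary posterior of the hidden state. A *subjective equilibrium* is a joint policy that passes each player's optimality test in that player's implied MDP. They reach one by a win-stay, lose-shift search.

They use this construction to turn a game into single-agent problems. We run it in the opposite direction. A learner that aggregates states behaves like a population of independent learners, one per observation. If the environment remembers the learner's past actions, these learners can be made to play any prescribed game. Solving the projected Bellman equation then means finding an equilibrium of that game.

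### The Learning Setting

*Linear Features:* The Q-function is linear in $d$ known features. Our negative results need only indicator features.

*On-Policy Weights:* The projection uses the stationary law of the policy derived from the current parameter.

*Fixed Exploration:* The discount factor, temperature, and exploration rate are arbitrary constants.

*Access to Data:* Our lower bounds allow a simulator. Our upper bound uses a single trajectory.

**Contributions:**

1) Theorem 1 realizes every two-action game as a projected Bellman equation. Theorem 2 deduces an unconditional lower bound of $2^{\Omega(\min\{d,\tau\})}$ samples at constant accuracy.

2) Theorem 3 shows that the problem is PPAD-complete for explicitly given MDPs. Theorems 2 and 3 answer (Q2).

3) Theorem 4 answers (Q1). It also covers the tamed softmax rule.

4) Theorem 5 bounds the sample cost of a win-stay, lose-shift search, and shows that Theorem 2 is nearly tight.

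### Organization

Section 2 presents the model. Section 3 contains the embedding and the lower bounds. Section 4 treats the learning iterates, and Section 5 gives the upper bound. Sections 6 and 7 discuss the scope of the results. Two longer proofs are in the appendices.

**Notation:** We write $[n]=\{1,\dots,n\}$ and use $\mathrm{TV}$ for total variation distance. For vectors, $|\cdot|$ is the Euclidean norm.

### 1.1 Related Work

Convergence is known when the policy depends weakly enough on the parameter, with a threshold that depends on the MDP (Perkins and Precup, 2002; Melo et al., 2008; Zou et al., 2019). Without such conditions, the guarantees concern convergence to a bounded region (Gordon, 2000; Zhang et al., 2023; Meyn, 2024; Liu et al., 2025). Zhang et al. also report numerical chattering under a continuous rule. Greedy-GQ (Maei et al., 2010) converges, but only to a stationary point of a residual defined by a fixed behaviour policy. Van Roy (2006) showed that on-policy solutions have better performance guarantees than solutions with arbitrary weights, which is one reason to want them.

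The implied MDP goes back to Singh et al. (1994) and was developed by Kara and Yüksel (2022). Treating the observations of a forgetful agent as separate players is a familiar device (Piccione and Rubinstein, 1997). In the equilibria studied by Tewolde et al. (2023), these players share one objective. In our construction their objectives are arbitrary. Related self-consistency problems are known to be PPAD-hard in online imitation learning (Li and Zhang, 2022) and performative prediction (Anagnostides et al., 2026).

Lower bounds for finding near-optimal policies, such as that of Weisz et al. (2021), do not address (Q2), because a solution of the equation need not give a good policy. We know of no earlier exponential sample lower bound or PPAD-hardness result for the on-policy equation, and no earlier proof of almost sure nonconvergence under a smooth rule. Our knowledge of work on this equation ends in 2025 and may miss later preprints.

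## 2 Model

### 2.1 The Projected Bellman Equation

An MDP has finite state and action sets $S$ and $A$, a transition kernel $P$, rewards $r:S\times A\to[-1,1]$, and a discount factor $\gamma\in[0,1)$. Given features $\phi:S\times A\to\mathbb R^d$, put $Q_\theta=\theta^\top\phi$. For constants $\beta>0$ and $\xi\in(0,1)$, the learner uses the policy

$$
\pi_\theta(a|s)=\frac{\xi}{|A|}+(1-\xi)\frac{e^{\beta Q_\theta(s,a)}}{\sum_b e^{\beta Q_\theta(s,b)}}. \tag{1}
$$

**Assumption 1 (Ergodicity).** The state process is irreducible and aperiodic under every $\pi_\theta$.

The *mixing time* $\tau$ is the least $t$ such that, for every $\theta$, the $t$-step laws from any two states are within $1/2$ in total variation. We write $E_\theta$ for expectation in the stationary process under $\pi_\theta$.

For Q-learning, let $V_\theta(s)=\max_aQ_\theta(s,a)$. For SARSA, let $V_\theta(s)=\sum_a\pi_\theta(a|s)Q_\theta(s,a)$. All results hold for both choices. The temporal difference of a transition $(s,a,s')$ is $\delta_\theta=r(s,a)+\gamma V_\theta(s')-Q_\theta(s,a)$. The projected Bellman equation is

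$$
f(\theta):=E_\theta[\delta_\theta\,\phi(s,a)]=0. \tag{2}
$$

We measure error by the usual root mean squared projected Bellman error,

$$
\mathrm{Res}(\theta)^2=f(\theta)^\top\Sigma_\theta^{-1}f(\theta),\qquad \Sigma_\theta=E_\theta[\phi\phi^\top],
$$

using the pseudoinverse if $\Sigma_\theta$ is singular.

The learning algorithms are

$$
\theta_{t+1}=\theta_t+\alpha_t\,\delta_t\,\phi(s_t,a_t). \tag{3}
$$

In Q-learning, $a_t\sim\pi_{\theta_t}(\cdot|s_t)$ and $\delta_t$ is the value of $\delta_{\theta_t}$ on the current transition. In SARSA, $V_{\theta_t}(s_{t+1})$ is replaced by $Q_{\theta_t}(s_{t+1},a_{t+1})$, where $a_{t+1}\sim\pi_{\theta_t}(\cdot|s_{t+1})$.

### 2.2 State Aggregation and Implied MDPs

An MDP is *aggregated* if each state $s$ carries an observation $y(s)\in Y$, every observation occurs, and $\phi(s,a)$ is the indicator vector of $(y(s),a)$. Then $d=|Y||A|$, and $\pi_\theta$ and $V_\theta$ depend only on the observation.

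**Definition 1 (Implied MDP).** Let $b_\theta(s|y)$ be the stationary probability of state $s$ given observation $y$. The implied rewards and transitions are

$$
\bar r_\theta(y,a)=\sum_sb_\theta(s|y)\,r(s,a),\qquad
\bar P_\theta(y'|y,a)=\sum_sb_\theta(s|y)\sum_{s':\,y(s')=y'}P(s'|s,a).
$$

The *subjective Bellman error* is

$$
\Delta_\theta(y,a)=\bar r_\theta(y,a)+\gamma\sum_{y'}\bar P_\theta(y'|y,a)V_\theta(y')-\theta(y,a).
$$

Let $\mu_\theta(y,a)$ be the stationary law of the observation and action. Given the observation, the action is independent of the state. Therefore

$$
f(\theta)(y,a)=\mu_\theta(y,a)\Delta_\theta(y,a),\qquad
\mathrm{Res}(\theta)^2=\sum_{y,a}\mu_\theta(y,a)\Delta_\theta(y,a)^2. \tag{4}
$$

So $\theta$ solves (2) exactly when it satisfies the Bellman equation of the MDP that its own policy implies. This is a one-player form of subjective equilibrium.

A solution always exists. The continuous map $\theta\mapsto\theta+\Delta_\theta$ sends the cube $\|\theta\|_\infty\le1/(1-\gamma)$ into itself, so Brouwer's theorem applies.

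## 3 From MDPs to Games and Back: Lower Bounds

In this section and the next, MDPs are aggregated and $A=\{-1,+1\}$. Define the *gap* $u_y$ and the *mean action* $h_y$ at observation $y$ by

$$
u_y=\theta(y,+1)-\theta(y,-1),\qquad
h_y=\sum_aa\,\pi_\theta(a|y)=(1-\xi)\tanh(\beta u_y/2).
$$

### 3.1 An Embedding of Games

**Definition 2.** An aggregated MDP is *scheduled* if its state is a pair $(z,x)$, the *schedule* $z$ is a Markov chain unaffected by $x$ and by the actions, and the observation is a function of $z$.

**Lemma 1.** In a scheduled MDP under $\pi_\theta$, the actions are independent given the whole schedule, with $a_t\sim\pi_\theta(\cdot|y_t)$. Moreover,

$$
\Delta_\theta(y,+1)-\Delta_\theta(y,-1)=\bar r_\theta(y,+1)-\bar r_\theta(y,-1)-u_y. \tag{5}
$$

*Proof.* The schedule can be generated first, and the actions afterwards. The law of the next observation does not depend on the current action, so neither does $\bar P_\theta(\cdot|y,a)$. The continuation terms in (5) therefore cancel. ∎

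Consider a game $\Gamma$ with $n\ge2$ players, actions $\pm1$, and payoffs $U_i\in[0,1]$. A mixed profile $q$ lists the probabilities of $+1$. Put

$$
g_i(q)=U_i(+1,q_{-i})-U_i(-1,q_{-i}).
$$

We identify players with observations. For odd $k$, let $q^\theta_i$ be the probability that $k$ independent draws from $\pi_\theta(\cdot|i)$ have majority $+1$. The profile $q^\theta$ depends on $\theta$ only through $u$.

**Theorem 1.** For every $\Gamma$ and every odd $k$, there is a scheduled MDP $M(\Gamma,k)$ with $d=2n$ and $\tau\le10kn$ that has the following properties.

1. Its transitions and features depend only on $n$ and $k$. Each of its rewards is one payoff entry of $\Gamma$.
2. For every $\theta$,
$$
\mathrm{Res}(\theta)^2\ge\frac{\xi}{4n}\sum_{i=1}^n\big(g_i(q^\theta)-u_i\big)^2. \tag{6}
$$
3. The map $\theta\mapsto u$ is a bijection from the solutions of (2) to the solutions of $u_i=g_i(q^\theta)$, $i\in[n]$.

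*Proof.* The state is $(y,x_1,\dots,x_n)$. Here $y\in[n]$ is the observation, and the register $x_j\in\{\pm1\}^k$ holds the last $k$ actions taken at observation $j$. Action $a$ earns

$$
U_y\big(a,(\mathrm{maj}\,x_j)_{j\ne y}\big)
$$

and is then pushed into register $x_y$. With probability $1/(kn)$ the next observation is uniform on $[n]$, an event we call a jump. Otherwise it is $y+1$ modulo $n$. Jumps allow any sequence of observations, so Assumption 1 holds. Part 1 is immediate.

To bound $\tau$, run two copies with the same jumps, and with the same actions whenever their observations agree. Consider the event that a jump occurs in the first $kn$ transitions and none occurs in the next $kn$. Its probability is at least $(1-1/e)/4>1/7$. On this event the observations agree from time $kn$ onward, and every register is then overwritten. The copies thus agree at time $2kn$. Since $(6/7)^5<1/2$, we have $\tau\le10kn$.

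The observation chain is doubly stochastic, so its stationary law is uniform. Given the schedule, the register entries are actions taken at distinct times. By Lemma 1 they are independent, and those in $x_j$ have law $\pi_\theta(\cdot|j)$. Given $y$, the majorities are therefore independent with laws $q^\theta_j$. Hence $\bar r_\theta(i,a)=U_i(a,q^\theta_{-i})$, and (5) gives

$$
\Delta_\theta(i,+1)-\Delta_\theta(i,-1)=g_i(q^\theta)-u_i. \tag{7}
$$

Now use (4), the bound $\mu_\theta(i,a)\ge\xi/(2n)$, and $v^2+w^2\ge(v-w)^2/2$. This proves (6).

By (7), every solution of (2) satisfies the system in part 3. Conversely, fix a solution $u$ of that system and write $\theta(i,a)=m_i+au_i/2$. Then $V_\theta(i)$ equals $m_i$ plus a function of $u_i$. The remaining equations, $\Delta_\theta(i,+1)+\Delta_\theta(i,-1)=0$, take the form $m=c+\gamma\bar Pm$ with $c$ and $\bar P$ independent of $m$. They have exactly one solution. ∎

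#### Comments on the Proof of Theorem 1

An action changes later rewards through the registers, but the learner does not see the registers. In the implied MDP the action appears to have no lasting effect, so each observation responds only to its own payoff. For $k=1$, the solutions are the logit equilibria of $\Gamma$ with exploration rate $\xi$. Larger $k$ removes the effect of exploration, as the next lemma shows.

**Lemma 2.** For every $\epsilon_0\in(0,1)$ there is an odd $k=k(\epsilon_0,\beta,\xi)$ with the following property. If

$$
|u_i-w\,g_i(q^\theta)|\le\epsilon_0/8\quad\text{for some }w\in[1/4,1],
$$

then $q^\theta_i$ is an $\epsilon_0$-best response to $q^\theta_{-i}$.

*Proof.* If $|g_i|\le\epsilon_0$, every strategy is an $\epsilon_0$-best response. Suppose $g_i>\epsilon_0$; the other case is symmetric. Then $u_i>\epsilon_0/8$, so $h_i\ge h_*:=(1-\xi)\tanh(\beta\epsilon_0/16)$. By Hoeffding's inequality, $1-q^\theta_i\le e^{-kh_*^2/2}$. Choose $k$ so that this is at most $\epsilon_0$. The regret of player $i$ is $(1-q_i^\theta)g_i\le\epsilon_0$. ∎

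### 3.2 Sample Complexity

We use the following result.

**Fact 1 (Rubinstein, 2016, Corollary 1.9).** There are constants $\epsilon_0,\delta_0>0$ for which the following task requires $2^{\Omega(n)}$ payoff queries, even for randomized algorithms with bounded error. Given an $n$-player game with two actions per player, find a profile at which at least $(1-\delta_0)n$ players are $\epsilon_0$-best-responding.

**Theorem 2.** Fix $\gamma\in[0,1)$, $\beta>0$, and $\xi\in(0,1)$. There are constants $\epsilon,c>0$ such that the following holds whenever $\min\{d,\tau\}$ is large enough.

Suppose that, for every aggregated two-action MDP with at most $d$ features and mixing time at most $\tau$, an algorithm outputs $\theta$ with $\mathrm{Res}(\theta)\le\epsilon$ with probability at least $2/3$. Then it draws at least $2^{c\min\{d,\tau\}}$ transitions in the worst case. This remains true if it knows $P$ and may sample any state-action pair.

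*Proof.* Take $\epsilon_0,\delta_0$ from Fact 1 and $k$ from Lemma 2. Put

$$
\epsilon=\frac{\epsilon_0\sqrt{\xi\delta_0}}{16},\qquad n=\Big\lfloor\min\Big\{\frac d2,\frac{\tau}{10k}\Big\}\Big\rfloor .
$$

Given query access to $\Gamma$, run the algorithm on $M(\Gamma,k)$. By part 1 of Theorem 1, each transition can be simulated with one payoff query.

Suppose the output satisfies $\mathrm{Res}(\theta)\le\epsilon$. By (6), the number of players with $|g_i(q^\theta)-u_i|>\epsilon_0/8$ is at most

$$
\frac{256\,\epsilon^2n}{\xi\epsilon_0^2}=\delta_0n.
$$

By Lemma 2, all other players are $\epsilon_0$-best-responding at $q^\theta$. Computing $q^\theta$ requires no queries, so Fact 1 gives the bound. ∎

### 3.3 Computational Complexity

The MDP $M(\Gamma,k)$ has exponentially many states, as any instance proving Theorem 2 must. We now show that small and fully known MDPs are also hard.

**Fact 2 (Rubinstein, 2018).** There is a constant $\epsilon_0>0$ such that finding an $\epsilon_0$-Nash equilibrium is PPAD-complete for polymatrix games with two actions per player, degree at most three, and payoffs in $[0,1]$.

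**Theorem 3.** Fix rational $\gamma\in[0,1)$, $\beta>0$, and $\xi\in(0,1)$. There are constants $\epsilon,c>0$ such that each of the following tasks is PPAD-complete for explicitly given aggregated MDPs with rational data that satisfy Assumption 1:

- find $\theta$ with $\|\Delta_\theta\|_\infty\le\epsilon$;
- find $\theta$ with $\mathrm{Res}(\theta)\le c/\sqrt d$.

Hardness holds with two actions, $O(d)$ states, and $\tau=O(1)$.

*Proof.* Take a game as in Fact 2, and take $k$ from Lemma 2. The MDP has an idle state with observation $0$ and reward $0$. From there it stays idle with probability $1/2$. Otherwise it selects a uniform player $i$ and runs the following episode.

1. For each neighbour $j$ of $i$, show observation $j$ for $k$ steps, pay zero, and record the actions.
2. Show observation $i$ for $k$ steps. At each step pay $U_i(a,b)$, where $b$ lists the majorities of the recorded actions.
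3. Erase the record and return to the idle state.

This MDP is scheduled and has $n2^{O(k)}$ states. From any state, it is idle at time $4k$ with probability at least $2^{-4k}$. Thus $\tau=O(1)$.

Observation $i$ is shown $k$ times in its own episode and $k$ times in the episode of each neighbour. The stationary share of its visits that occur in step 2 is therefore $w_i=1/(1+\deg i)\ge1/4$. Lemma 1 gives

$$
\Delta_\theta(i,+1)-\Delta_\theta(i,-1)=w_i\,g_i(q^\theta)-u_i.
$$

If $|\Delta_\theta(i,a)|\le\epsilon_0/16$ for all players $i$ and actions $a$, Lemma 2 shows that $q^\theta$ is an $\epsilon_0$-Nash equilibrium. Rounding $q^\theta$ costs an arbitrarily small constant, which we absorb by starting from a smaller $\epsilon_0$. This proves hardness of the first task.

A cycle consisting of an idle period and an episode has mean length at most $4k+2$. On average it visits observation $i$ at least $k/n$ times. Hence $\mu_\theta(i,a)\ge\xi/(12n)$, and (4) gives hardness of the second task.

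For membership, consider the self-map $\theta\mapsto\theta+\Delta_\theta$ of the cube in Section 2.2. It can be evaluated to any precision in polynomial time. Changing $\theta$ by $\eta$ in the maximum norm changes each action probability by a factor within $e^{\pm2\beta\eta}$. By the Markov chain tree theorem, each $b_\theta(s|y)$ then changes by a factor within $e^{\pm4\beta|S|\eta}$. The map therefore has a polynomially bounded Lipschitz constant. Finding an approximate fixed point of such a map is in PPAD (Papadimitriou, 1994; Etessami and Yannakakis, 2010). Since $\mathrm{Res}(\theta)\le\|\Delta_\theta\|_\infty$, both tasks are in PPAD. ∎

**Remark (Eligibility traces).** Fix $\lambda\in[0,1]$ and replace $\delta_\theta$ in (2) by $\sum_{t\ge0}(\gamma\lambda)^t\delta_{\theta,t}$, summed along the stationary trajectory. Theorem 2 and the hardness part of Theorem 3 still hold.

To see this, delay the use of recorded actions by $L$ steps. In Theorem 1, pass them through a buffer of length $L$ before they enter the registers. In Theorem 3, insert $L$ steps with observation $0$ before step 2. The action at time $0$ affects later temporal differences only through rewards, and now only after time $L$. So (5) holds up to an error of $(\gamma\lambda)^{L+1}/(1-\gamma\lambda)$. Choose a constant $L$ that makes this at most $\epsilon_0/16$, and reduce the accuracy constants accordingly.

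## 4 Nonconvergence of the Learning Iterates

The lower bounds leave open the possibility that (3) always converges, but slowly. We now rule this out. Smoothed learning is known to cycle in some games (Leslie and Collins, 2005), and the following MDP builds such a cycle into a single learner.

#### Example 1: A Unique Solution That Repels the Learner

Each episode shows the observations $1,2,1,2,0$ in order. With probability $1/2$, it then shows $0$ once more. The first two actions are recorded as $x_1$ and $x_2$. For a constant $C>0$, action $a$ earns

$$
Ca(x_1-x_2)\ \text{ at the third step},\qquad Ca(x_1+x_2)\ \text{ at the fourth step}.
$$

All other rewards are zero, and the record is erased after the fourth step. This MDP is scheduled, irreducible, and aperiodic. It has $1+2+4+4+2=13$ states and $d=6$. In this example only, rewards are bounded by $2C$ rather than $1$. ⋄

**Theorem 4.** Fix $\gamma\in[0,1)$ and $\xi\in[0,1)$. Allow $\beta$ in (1) to be any positive, locally Lipschitz function of $\theta$. In Example 1, suppose that $C(1-\xi)\beta(0)>2$. Then:

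1. The only solution of (2) is $\theta=0$.
2. Let $\alpha_t=\alpha t^{-\rho}$, where $\alpha>0$ and $\rho\in(1/2,1]$. For Q-learning and for SARSA, and from every initial condition, the sequence (3) converges with probability zero.

The proof is in Appendix A. The choice $\beta(\theta)=\beta_0/\max\{1,|\theta|\}$ gives a tamed softmax rule as in Meyn (2024). If $(1-\xi)\beta(0)>4$, one may take $C=1/2$, and the rewards lie in $[-1,1]$.

## 5 Satisficing: Algorithm and Upper Bound

We return to general linear features and a fixed number of actions. Let $\|\cdot\|$ be the $\ell_1$ or $\ell_2$ norm, and let $\|\cdot\|_*$ be its dual.

**Assumption 2.** We have $\|\phi(s,a)\|\le1$ for all $(s,a)$. Equation (2) has a solution with $\|\theta\|_*\le R$, where $R$ is known.

The algorithm follows the win-stay, lose-shift pattern of Foster and Young (2006) and Yongacoglu et al. (2024). It knows an upper bound $\tau$ on the mixing time.

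> **Algorithm 1: Win-Stay, Lose-Shift Search**
>
> *Parameters:* a finite set $\Theta$ of candidates, a tolerance $\eta$, and integers $J,L$.
>
> Repeat at most $3|\Theta|$ times:
> 1. Draw $\theta$ uniformly from $\Theta$.
> 2. Compute an estimate $\hat f(\theta)$ by one of the tests below.
> 3. If $\|\hat f(\theta)\|\le\eta/2$, keep $\theta$ and stop.

*On-Policy Test:* Follow $\pi_\theta$ for $J$ blocks of $L+1$ steps. Average $\delta_\theta\phi$ over the last transitions of the blocks.

*Reweighted Test:* Once, before the search, follow the uniform policy for $J$ such blocks. For each candidate, form the same average, weighting each block by $\prod_t|A|\,\pi_\theta(a_t|s_t)$. Reusing random trajectories in this way is an idea of Kearns et al. (1999).

**Theorem 5.** Let Assumptions 1 and 2 hold, let $\eta\in(0,1)$, and put $K=\max\{2,R,\beta,1/\eta\}$. For suitable $\Theta$, $J$, and $L$, Algorithm 1 returns $\theta$ with $\|f(\theta)\|\le\eta$ with probability at least $2/3$. The number of transitions it uses is at most

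- $(K\tau)^{O(d)}$ with the on-policy test;
- $d^{O(1)}K^{O(\tau)}$ with the reweighted test.

The proof is in Appendix B. If $\Sigma_\theta\succeq\sigma I$, then the $\ell_2$ norm and $\eta=\epsilon\sqrt\sigma$ give $\mathrm{Res}(\theta)\le\epsilon$. For aggregated MDPs, no such condition is needed.

**Corollary 1.** Fix $\gamma,\beta,\xi$ and a small enough $\epsilon>0$. Let $N(d,\tau)$ be the number of transitions needed to reach $\mathrm{Res}(\theta)\le\epsilon$ in aggregated two-action MDPs. There are constants $c,c'>0$ such that, for large $\min\{d,\tau\}$,

$$
2^{c\min\{d,\tau\}}\le N(d,\tau)\le\min\big\{\tau^{c'd},\ d^{c'}2^{c'\tau}\big\}.
$$

In particular, $N(d,\tau)=2^{\Theta(\tau)}$ when $\log d\le\tau\le d$.

*Proof.* The lower bound is Theorem 2. For the upper bound, use the $\ell_1$ norm and $R=1/(1-\gamma)$. On the cube we have $|\Delta_\theta(y,a)|\le1+2R$, so (4) gives $\mathrm{Res}(\theta)^2\le(1+2R)\|f(\theta)\|_1$. Apply Theorem 5 with $\eta=\epsilon^2/(1+2R)$. ∎

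## 6 Discussion

Theorems 2 and 3 concern the equation itself. They apply to every method intended to solve it, whether the method uses replay, target networks, second-order steps, or least-squares policy iteration. A method with a polynomial guarantee must change the equation, accept something weaker than a small residual, or restrict the MDP.

The lower bounds hold for every fixed $\beta>0$. A high temperature therefore cannot make the problem easy uniformly over MDPs. The thresholds in earlier convergence theorems have to depend on the environment.

Our results do not say that good policies are hard to find in these instances. They also do not cover the realizable case, in which the optimal Q-function lies in the span of the features. Our constructions rely on states with different values sharing an observation.

## 7 Conclusion

The implied MDP of a single learner can encode any two-action game. As a result, the on-policy projected Bellman equation requires exponentially many samples and is PPAD-complete, and the standard algorithms can fail to converge even when its solution is unique. Up to a logarithmic factor in the exponent, no method has better worst-case sample complexity than a win-stay, lose-shift search.

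Two questions are left open. One is the gap between $2^{\Omega(d)}$ and $\tau^{O(d)}$ when $\tau$ is much larger than $d$. The other is the complexity of the equation under realizability.

## Appendix A. Proof of Theorem 4

Throughout, $u=(u_1,u_2)$, $h=(h_1,h_2)$, and

$$
B=\begin{pmatrix}1&-1\\1&1\end{pmatrix}.
$$

**Step 1: The solution is unique.** Half of the visits to an observation $y\in\{1,2\}$ carry a reward. By Lemma 1, $\bar r_\theta(y,a)=\tfrac C2a(Bh)_y$. Write $\theta(y,a)=m_y+au_y/2$. Then

$$
\Delta_\theta(y,a)=\tfrac a2\big(C(Bh)_y-u_y\big)+\kappa_y, \tag{8}
$$

where $\kappa_y=\gamma\sum_{y'}\bar P_\theta(y'|y)V_\theta(y')-m_y$ does not depend on $a$. Note that $\kappa_y\to0$ as $\theta\to0$.

All weights $\mu_\theta(y,a)$ are positive, so a solution of (2) has $\Delta_\theta=0$. By (8),

$$
u_1=C(h_1-h_2),\qquad u_2=C(h_1+h_2).
$$

For a given $\theta$, both $h_1$ and $h_2$ are obtained from their gaps by the same odd, strictly increasing function. There are three cases.

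- If $h_1h_2>0$, the first equation forces $|h_1|>|h_2|$, and hence $|u_1|>|u_2|$. But $|h_1-h_2|<|h_1+h_2|$, a contradiction.
- If $h_1h_2<0$, the second equation forces $|h_2|>|h_1|$, and hence $|u_2|>|u_1|$. But $|h_1+h_2|<|h_1-h_2|$, a contradiction.
- If $h_y=0$ for some $y$, then $u_y=0$, and the equation for $u_y$ forces the other mean action to vanish too.

Thus $h=0$, and all implied rewards vanish. Then $\|\theta\|_\infty\le\gamma\|\theta\|_\infty$, so $\theta=0$. Conversely, $\theta=0$ solves (2). This proves part 1.

**Step 2: Any limit is zero.** Let episode $n$ begin at time $t_n$, and put $\bar\alpha_n=\alpha_{t_n}$. Episodes have length five or six, so $\bar\alpha_n$ lies between two constant multiples of $n^{-\rho}$. Let $\mathcal F_n$ be the history just before the action at time $t_n$ is drawn. Put $\vartheta_n=\theta_{t_n-1}$, which is $\mathcal F_n$-measurable for both algorithms. Let $D_n$ be the sum of the updates (3) at the times of episode $n$.

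Suppose $\vartheta_n$ lies in a fixed bounded set. During the episode the parameter moves by $O(\bar\alpha_n)$, and the step size changes by $O(\bar\alpha_n^2)$. The policy is locally Lipschitz in $\theta$. We can therefore couple the episode with one in which the parameter is frozen at $\vartheta_n$, so that all actions agree with probability $1-O(\bar\alpha_n)$. The mean episode length is $11/2$, and the renewal-reward formula gives

$$
E[D_n|\mathcal F_n]=\tfrac{11}2\,\bar\alpha_nf(\vartheta_n)+O(\bar\alpha_n^2),\qquad |D_n|=O(\bar\alpha_n). \tag{9}
$$

Each $D_n$ is $\mathcal F_{n+2}$-measurable. Consider the centred terms $D_n-E[D_n|\mathcal F_n]$, restricted to the event that $\vartheta_n$ lies in the bounded set. Their sums over even $n$ and over odd $n$ are $L^2$-bounded martingales, so both converge.

Let the bounded set run through balls of integer radius. Almost surely on the event that $\theta_t$ converges, the series $\sum_n\bar\alpha_nf(\vartheta_n)$ then converges. Since $\sum_n\bar\alpha_n=\infty$ and $f$ is continuous, the limit solves (2). By Step 1 it is zero.

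**Step 3: The gaps are pushed away from zero.** Let $v_n=u(\vartheta_n)\in\mathbb R^2$. Updates at observation $0$ do not change $u$. So $v_{n+1}-v_n$ comes from the first four steps of episode $n$, and it is $\mathcal F_{n+1}$-measurable. Observations $1$ and $2$ each occur twice per episode. By (8) and (9),

$$
E[v_{n+1}-v_n|\mathcal F_n]=\bar\alpha_nF(\vartheta_n)+O(\bar\alpha_n^2),\qquad
F_y=C(Bh)_y-u_y+2h_y\kappa_y.
$$

As $\theta\to0$, we have $h_y=(b+o(1))u_y$ with $b=(1-\xi)\beta(0)/2$. Since $\langle u,Bu\rangle=|u|^2$,

$$
\langle u,F(\theta)\rangle=(Cb-1+o(1))|u|^2.
$$

This is nonnegative near zero, because $Cb>1$.

Each temporal difference in episode $n$ equals its reward up to $O(|\vartheta_n|+\bar\alpha_n)$. Hence

$$
v_{n+1}-v_n=\bar\alpha_n\big[C(x_1-x_2,\;x_1+x_2)+O(|\vartheta_n|+\bar\alpha_n)\big].
$$

The vector $(x_1-x_2,x_1+x_2)$ always has length $2$. It follows that there are constants $c_1,c_2>0$ and a small ball $\mathcal U$ around zero such that, for large $n$ and $\vartheta_n\in\mathcal U$,

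$$
|v_{n+1}-v_n|\le c_2n^{-\rho},\qquad
E[\langle v_n,v_{n+1}-v_n\rangle|\mathcal F_n]\ge-c_2n^{-2\rho}|v_n|, \tag{10}
$$

$$
E\big[|v_{n+1}|^2-|v_n|^2\,\big|\,\mathcal F_n\big]\ge c_1n^{-2\rho}. \tag{11}
$$

For (11), expand the square and shrink $\mathcal U$ until the cross term is dominated.

**Step 4: Convergence to zero has probability zero.** We follow the two-stage escape argument of Pemantle (1990). Put $\sigma_n=\sum_{j\ge n}j^{-2\rho}$, and note that $\sigma_n\to0$ and $n^{-2\rho}=o(\sigma_n)$. Fix a large $n$ and condition on $\mathcal F_n$, with $\vartheta_n\in\mathcal U$. Define

$$
\ell=\tfrac12\sqrt{c_1\sigma_n},\qquad
T=\inf\{j\ge n:|v_j|\ge\ell\},\qquad
X=\inf\{j\ge n:\vartheta_j\notin\mathcal U\}.
$$

If $T>n$, then (10) gives $|v_j|^2\le2\ell^2$ for $n\le j\le T\wedge X$. Optional stopping in (11) yields

$$
2\ell^2\ge c_1\sigma_n\Pr(T\wedge X=\infty).
$$

Thus $\Pr(T\wedge X<\infty)\ge1/2$. This also holds trivially if $T=n$.

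Now suppose $T<X$. Convexity of the norm gives

$$
|v_{j+1}|\ge|v_j|+\big\langle v_j/|v_j|,\,v_{j+1}-v_j\big\rangle,
$$

where the last term is read as zero if $v_j=0$. By (10), for $T\le j\le X$,

$$
|v_j|\ge\ell+M_j-c_2\sigma_n.
$$

Here $M$ is a martingale that starts from zero at $T$, is stopped at $X$, and has variance at most $c_2^2\sigma_n$. For large $n$ we have $c_2\sigma_n\le\ell/4$. The one-sided Kolmogorov inequality gives

$$
\Pr\big(\inf_jM_j\le-\ell/4\,\big|\,\mathcal F_T\big)
\le\frac{c_2^2\sigma_n}{c_2^2\sigma_n+\ell^2/16}
=\frac{c_2^2}{c_2^2+c_1/64}=:1-c_3.
$$

So, with conditional probability at least $c_3/2$, either $\vartheta_j$ leaves $\mathcal U$ or $|v_j|\ge\ell/2$ for all large $j$.

Let $G_N$ be the event that $\theta_t\to0$ and $\vartheta_j\in\mathcal U$ for all $j\ge N$. We have shown that $\Pr(G_N|\mathcal F_n)\le1-c_3/2$ for all large $n\ge N$. By Lévy's zero-one law, $\Pr(G_N)=0$. Taking the union over $N$ and using Step 2 proves part 2. ∎

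## Appendix B. Proof of Theorem 5

**The candidate set.** Work in the ball $\|\theta\|_*\le R$. There $|Q_\theta|\le R$ and $\|\delta_\theta\phi\|\le H:=1+2R$.

Take $\theta,\theta'$ in the ball, and put $\zeta=\|\theta-\theta'\|_*$. Differentiating (1) shows that their policies are within $\beta\zeta$ in total variation at every state. Let $\nu$ and $\nu'$ be their stationary state laws. Comparing $\tau$ steps of the two chains gives

$$
\mathrm{TV}(\nu,\nu')\le\tfrac12\mathrm{TV}(\nu,\nu')+\tau\beta\zeta,
$$

so $\mathrm{TV}(\nu,\nu')\le2\tau\beta\zeta$. Also $|\delta_\theta-\delta_{\theta'}|\le(2+2\beta R)\zeta$. Hence $f$ is $O(\tau K^2)$-Lipschitz on the ball.

By Assumption 2 and the volume bound for nets, there is a net $\Theta$ of the ball, independent of the MDP, with $|\Theta|\le(K\tau)^{O(d)}$. It contains a point $\theta^\circ$ with $\|f(\theta^\circ)\|\le\eta/4$.

**Accuracy of the tests.** Put $L=\tau\lceil\log_2(16H/\eta)\rceil$. After $L$ steps of $\pi_\theta$ from any state, the law of the state is within $\eta/(16H)$ of stationarity. The term contributed by an on-policy block therefore has conditional mean, given the past, within $\eta/8$ of $f(\theta)$. By a change of measure, the same is true of a reweighted block.

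Each term has norm at most $WH$, where $W=1$ for the on-policy test and $W=|A|^{L+1}$ for the reweighted test. Apply Azuma's inequality to each coordinate with tolerance $\eta/(8d)$. For

$$
J=O\big((WHd/\eta)^2\log(2d|\Theta|)\big),
$$

a union bound shows that, with probability at least $9/10$, every estimate used is within $\eta/4$ of its target. The union is over at most $3|\Theta|$ on-policy tests, or over all of $\Theta$ for the reweighted test.

**Conclusion.** On this event, $\theta^\circ$ passes the test whenever it is drawn, and every accepted candidate satisfies $\|f(\theta)\|\le3\eta/4$. The probability that $3|\Theta|$ uniform draws all miss $\theta^\circ$ is at most $e^{-3}$. The algorithm thus succeeds with probability at least $9/10-e^{-3}>2/3$.

The on-policy version uses at most $3|\Theta|J(L+1)=(K\tau)^{O(d)}$ transitions. The reweighted version uses $J(L+1)$ transitions in total. Since $|A|$ is fixed, $W=K^{O(\tau)}$, and this total is $d^{O(1)}K^{O(\tau)}$. ∎
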